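# A topological model for exploded manifolds, with applications to families and Poincaré duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to every exploded manifold **B** a Hausdorff space |**B**| whose real cohomology is Parker's de Rham cohomology H\*(**B**). In any family of exploded manifolds these spaces form a locally trivial fibre bundle. This removes the hypothesis "simplicial at infinity" from the invariance of cohomology in families, and strengthens the conclusion to invariance of the homeomorphism type. We also extend Poincaré duality to the non-simplicial case using intersection cohomology, and prove converses to the duality theorem for H\*(**B**) itself.

## 1. Introduction

### 1.1 Previous results

Parker [P1] defines a de Rham complex $\Omega^*(\mathbf B)$ for an exploded manifold $\mathbf B$. Its cohomology is $H^*(\mathbf B)$, and the version with complete supports is $H^*_c(\mathbf B)$.

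Each point $x$ of the smooth part $\lceil\mathbf B\rceil$ has an associated polytope. We write $\sigma_x$ for its recession cone. We call $\mathbf B$

* *tropically complete* if all its polytopes are closed;
* *line-free* if no $\sigma_x$ contains a line;
* *simplicial* (respectively *standard*) *at infinity* if every $\sigma_x$, modulo the lines it contains, is simplicial (respectively unimodular).

*Complete* means compact and tropically complete. In their corrected form, the two main theorems of [P1] are as follows.

* **Duality** [P1, Theorem 5.1]. Suppose $\mathbf B$ is oriented, tropically complete, line-free and simplicial at infinity, and has a finite good cover. Then integration identifies $H^*(\mathbf B)$ with the dual of $H_c^*(\mathbf B)$.
* **Invariance** [P1, Proposition 11.4]. In a family of oriented exploded manifolds that are simplicial at infinity, a long path $\gamma$ in the base gives a well-defined isomorphism $\Psi_\gamma$ between the cohomology rings of the fibres at its ends. Parker notes that orientability can be removed.

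The journal version omitted the hypothesis at infinity. An appendix added after publication observes that local duality fails for the cone over a square. It imposes the hypothesis on both theorems, because invariance is deduced from duality. A comparison with ordinary cohomology is proved when all polytopes are quadrants [P1, Corollary 4.2]. We know of no later improvement of these results.

There are related results in logarithmic geometry. Kato and Nakayama [KN] construct a space $X^{\log}$ that computes log de Rham cohomology. Kajiwara and Nakayama [KaN] prove that its cohomology is locally constant in proper log smooth families. Nakayama and Ogus [NO] prove that exact such families give fibre bundles.

These theorems do not cover our situation. Exploded manifolds need not be analytic, and their log structures are not coherent [P3]. Moreover, $X^{\log}$ computes a different cohomology when there are unbounded polytopes. For a normal crossing pair $(M,D)$ it gives $H^*(M\setminus D)$, whereas Parker's theory gives $H^*(M)$.

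### 1.2 New results

Let $U_\sigma$ denote the complex affine toric variety of a rational cone $\sigma$. Cohomology of spaces means sheaf cohomology, with real coefficients unless stated otherwise.

**Theorem A (de Rham theorem).** *There is a functor $\mathbf B\mapsto|\mathbf B|$ from exploded manifolds to locally compact Hausdorff spaces, with a natural proper map $\tau:|\mathbf B|\to\lceil\mathbf B\rceil$ whose fibres are tori. It has the following properties.*

1. *There is a natural ring isomorphism $H^*(\mathbf B)\cong H^*(|\mathbf B|)$.*
2. *If $\mathbf B$ is tropically complete, then $H^*_c(\mathbf B)\cong H^*_c(|\mathbf B|)$, compatibly with products.*
3. *If $P$ is a closed polytope with recession cone $\sigma$, then $|\mathbb R^a\times\mathbf T_P|\cong\mathbb R^a\times U_\sigma$.*

In particular $H^k_c(\mathbb R^a\times \mathbf T_P)\cong H_c^{k-a}(U_\sigma)$ for every closed $P$. This replaces the local calculation that the appendix of [P1] restricts.

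**Theorem B (local triviality).** *Let $\pi:\hat{\mathbf B}\to\mathbf B_0$ be any family of exploded manifolds, with fibres $\mathbf B_b$. Let $\mathbf B_0^{\log}$ be the Kato–Nakayama space of the base (§3), which is connected if $\mathbf B_0$ is.*

1. *There is a locally trivial fibre bundle $E\to\mathbf B_0^{\log}$ whose fibre over the image of $b\in\mathbf B_0$ is $|\mathbf B_b|$.*
2. *A long path $\gamma$ induces an ordinary path $\gamma^{\log}$ in $\mathbf B_0^{\log}$. The map $\Psi_\gamma$ is well defined and equals parallel transport along $\gamma^{\log}$.*

Thus $\Psi_\gamma$ is always a ring isomorphism, and it is induced by a homeomorphism. It preserves integral classes and depends only on the homotopy class of $\gamma^{\log}$ relative to its ends. As a special case, two ordinary manifolds that occur in one connected exploded family are homeomorphic.

Now let $\mathbf B$ be tropically complete and line-free, and put $Y=|\mathbf B|$. We shall see that $Y$ is a pseudomanifold with strata
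$$Y_j=\{y:\dim\sigma_{\tau y}=j\}$$
of codimension $2j$. Write $IH^*(\mathbf B)$ for its middle-perversity intersection cohomology. This is a topological invariant [GM], so by Theorem B it too is constant in connected families.

Near a point $y$, the local branches of $Y_1$ correspond to the extremal rays of $\sigma_{\tau y}$. Call $\mathbf B$ *embedded at infinity* if distinct branches at a point always lie in distinct components of $Y_1$. For example, every line-free refinement of $\mathbf T^m$ is embedded at infinity, because the ray $\sigma_{\tau y}\subset\mathbb R^m$ is locally constant on $Y_1$.

**Theorem C (duality).** *Let $\mathbf B$ be oriented, $n$-dimensional, tropically complete and line-free. Let $D^k:H^k(\mathbf B)\to H_c^{n-k}(\mathbf B)^*$ be given by integration.*

1. *There is a duality isomorphism $IH^k(\mathbf B)\cong IH^{n-k}_c(\mathbf B)^*$. Its pairing pulls back to the integration pairing under natural maps $H^*\to IH^*$ and $H_c^*\to IH_c^*$. These maps are isomorphisms if $\mathbf B$ is simplicial at infinity. If $\mathbf B$ is standard at infinity, then $|\mathbf B|$ is an oriented topological manifold, so Poincaré duality holds over $\mathbb Z$.*
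2. *$D^0$ and $D^1$ are always bijective, and $D^2$ is always injective.*
3. *If $\mathbf B$ is embedded at infinity, then for every $x$,*
$$\dim\operatorname{coker}D^2\ \ge\ \#\{\text{extremal rays of }\sigma_x\}-\dim\sigma_x .$$
4. *If $\mathbf B$ is embedded at infinity, or if $n\le6$, then $D$ is an isomorphism if and only if $\mathbf B$ is simplicial at infinity. In general, $\mathbf B$ is simplicial at infinity if and only if $D$ is an isomorphism for every open subset.*
5. *The bound $6$ is sharp. There is a complete $\mathbf B$ of dimension $7$ that is not simplicial at infinity, but for which $D$ is an isomorphism.*

Line-freeness is necessary for any statement about $D$. On a connected exploded manifold with lines, every integral vanishes.

**Sources of the method.** The space $|\mathbf B|$ is a Kato–Nakayama space in which the tori of unbounded directions have been collapsed. Adjoining branches of angles to a de Rham complex is an idea of [KN]. Combining a moment map with Siebenmann's theorem is the strategy of [NO], and a moment map on $\mathbf T_P$ appears in [P1, §4]. Our key step, Lemma 3.2, is a relative moment map for real polytopes that respects the collapsing. The use of non-Cartier divisors to detect failure of duality is classical for toric varieties; see [BBFK].

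## 2. Preliminaries

Exploded manifolds are second countable, without boundary, and of class $C^{\infty,\underline1}$, which includes the smooth case. The definitions are those of [P2]. On a tropically complete exploded manifold, complete support means compact support.

### 2.1 Charts

A polytope $P\subset\mathbb R^m$ has nonempty interior $P^\circ$ and is cut out by finitely many strict or weak affine inequalities with integral linear parts. Its *strata* are the relatively open faces of $\bar P$ that lie in $P$. For a stratum $F$, let $L_F$ be the linear space parallel to $F$, and let $\operatorname{rec}F$ be the recession cone of $\bar F$.

Put $\Theta=(\mathbb R/2\pi\mathbb Z)^m$. For a rational cone or subspace $C$, let $\Theta_C\subset\Theta$ be the subtorus tangent to the span of $C$.

A point of $\mathbb R^a\times\mathbf T_P$ is a pair $(s,z)$ with
$$z=e^{r+i\theta}\,\mathfrak t^{p},\qquad r\in\mathbb R^m,\quad \theta\in\Theta,\quad p\in P.$$
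An integral affine function $\ell(p)=c+\alpha\cdot p$ that is nonnegative on $P$ defines a *smooth monomial* $\zeta_\ell$. It equals $e^{\alpha\cdot(r+i\theta)}$ where $\ell(p)=0$, and $0$ elsewhere.

The smooth monomials are finitely generated. Together with $s$, they define the smooth part and the topology. A point of the smooth part therefore consists of $s$, a stratum $F$, the class of $r$ modulo $L_F$, and the class of $\theta$ modulo $\Theta_{L_F}$.

The *centre* of the chart is the point with $s=0$ and $F=P^\circ$. Every neighbourhood of the centre meets every stratum. Every $x\in\lceil\mathbf B\rceil$ is the centre of arbitrarily small charts, and then $\sigma_x=\operatorname{rec}P$.

An exploded function is locally $u=g\,\mathfrak t^cz^\alpha$, where $g$ is a $\mathbb C^*$-valued $C^{\infty,\underline 1}$ function on the smooth part. Its tropical part is $c+\alpha\cdot p$. Its *phase* is
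$$\operatorname{ph}u=(g/|g|)\,e^{i\alpha\cdot\theta}.$$
Vectors and forms are computed in the coordinates $(s,r,\theta)$, with $p$ fixed. The integral vectors over $F$ are the $v\cdot\partial_r$ with $v\in L_F\cap\mathbb Z^m$. The complex $\Omega^*$ consists of the $C^{\infty,\underline1}$ forms that, over each $F$, are killed by contraction with $v\cdot\partial_r$ for $v\in L_F$ and with $v\cdot\partial_\theta$ for $v\in\operatorname{rec}F$.

### 2.2 Input from [P1]

We use three results, none of which has a hypothesis at infinity. Two are partitions of unity (Lemma 10.1) and Stokes' theorem (Theorem 3.4). The third is the following.

**Poincaré lemma** [P1, Lemma 4.1 and its proof]. *Let $\Lambda_P\subset\Omega^*(\mathbb R^a\times\mathbf T_P)$ be the exterior algebra on the forms $\alpha\cdot d\theta$ with $\alpha\in(\operatorname{rec}P)^\perp$. There is an operator $h$ with $dh+hd=1-e$, where $e$ is a projection onto $\Lambda_P$. It is built by integrating along homotopies that fix $p$ and $\theta$ and do not increase any $|s_i|$ or $|\zeta_\ell|$.*

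These homotopies preserve a basis of neighbourhoods of the centre $x$, so $h$ acts on germs. Hence $\Lambda_P\to\Omega^*_x$ is a quasi-isomorphism.

### 2.3 Families

A *family* $\pi:\hat{\mathbf B}\to\mathbf B_0$ is a complete map that is surjective on tangent vectors and on integral vectors. A map is *complete* if it is proper and has the following lifting property: a map $\mathbf T_{(0,l)}\to\hat{\mathbf B}$ extends to $\mathbf T_{[0,l]}$ whenever its composite with $\pi$ does [P2, §§3, 10].

The following normal form is Parker's (see [P4, §2] and [P1, §6]). We include a proof of the version we need.

**Lemma 2.1.** *Let $x\in\lceil\hat{\mathbf B}\rceil$, and choose a chart $\mathbb R^{a'}\times\mathbf T_Q$ centred at its image. In suitable coordinates centred at $x$, the map $\pi$ is the restriction to an open set of a coordinate projection*
$$\mathbb R^{a}\times\mathbf T_P\longrightarrow\mathbb R^{a'}\times\mathbf T_Q .$$
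*Its tropical part $\varphi:\mathbb R^m\to\mathbb R^{m'}$ satisfies:*

* **(N1)** $P=\bar P\cap\varphi^{-1}(Q)$;
* **(N2)** $\varphi(P)=Q$, *and $\varphi$ maps each stratum of $P$ onto a stratum of $Q$.*

*Proof.* The exploded components of $\pi$ have exponents $\alpha_1,\dots,\alpha_{m'}$. These extend to a basis of $\mathbb Z^m$, by surjectivity on integral vectors. After a monomial change of coordinates,
$$\pi=(f,\,g_1z_1,\dots,g_{m'}z_{m'}),\qquad f(x)=0,\quad g_i(x)=1.$$
At the centre, $df$ and $dg_i$ involve only $ds$. Since $\pi$ is a submersion, we may write $s=(s',s'')$ with $df=ds'$ there.

For $t\in[0,1]$ put
$$\Phi_t=\big((1-t)s'+tf,\ s'',\ g_1^tz_1,\dots,g_{m'}^tz_{m'},\ z_{m'+1},\dots,z_m\big).$$
The derivative $T\Phi_t$ is unipotent at the centre, so it is invertible nearby. The vector field $-(T\Phi_t)^{-1}\partial_t\Phi_t$ vanishes at the centre. Its flow $\psi_t$ [P2, §§6–7] therefore exists near the centre up to time $1$, and $\Phi_t\circ\psi_t=\mathrm{id}$. So $\Phi_1$ gives the required coordinates.

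For (N1), let $p\in\bar P$ with $\varphi(p)\in Q$. Choose an integral vector $v$ pointing from $p$ into $P^\circ$. For small $l$, the map $w\mapsto(0,\mathfrak t^pw^v)$ sends $\mathbf T_{(0,l)}$ to points over the centre. Its composite with $\pi$ extends to $\mathbf T_{[0,l]}$, so the map itself extends. The extension sends a neighbourhood of the central stratum into our chart. Hence $p\in P$.

For (N2), a stratum $F$ maps into a single stratum $G$. Its image is open in $G$, by surjectivity on integral vectors. The set $\varphi(\bar F)\cap G$ is closed in $G$, because $\varphi(\bar F)$ is a closed polyhedron. By (N1) it is a union of images of strata, so it is also open in $G$. Thus $\varphi(\bar F)=\bar G$, and taking relative interiors gives $\varphi(F)=G$. In particular $\varphi(\bar P)=\bar Q$, and (N1) gives $\varphi(P)=Q$. ∎

## 3. The topological model

Let $f:\mathbf A\to\mathbf S$ be a map of exploded manifolds, or more generally of abstract exploded spaces. Write $\mathbf A_x$ for the set of points over $x\in\lceil\mathbf A\rceil$. A locally defined exploded function is *$f$-bounded* if its tropical part is bounded on each set $\mathbf A_x\cap f^{-1}(b)$ in its domain.

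**Definition.** Identify two points of $\mathbf A$ if they have the same smooth part $x$ and every $f$-bounded function defined near $x$ has the same phase at both. Let $|\mathbf A/\mathbf S|$ be the quotient set. Give it the coarsest topology for which $\tau:|\mathbf A/\mathbf S|\to\lceil\mathbf A\rceil$ is continuous and all these phases are continuous on their domains. Put
$$|\mathbf A|=|\mathbf A/\mathrm{point}|,\qquad \mathbf A^{\log}=|\mathbf A/\mathbf A|.$$

So $|\mathbf A|$ records the phases of functions with bounded tropical part, and $\mathbf A^{\log}$ records all phases. These spaces are Hausdorff, and the construction is local on $\lceil\mathbf A\rceil$. It is functorial for commutative squares, since these pull back relatively bounded functions to relatively bounded functions. In particular there is a continuous map $|\mathbf A/\mathbf S|\to\mathbf S^{\log}$.

### 3.1 Description in a chart

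Choose nonconstant integral affine functions $\ell_1,\dots,\ell_N$ such that $\bar P=\{\ell_j\ge0\text{ for all }j\}$ and the $\zeta_{\ell_j}$ generate the nonconstant smooth monomials. Fix $p_0\in P^\circ$ and set
$$\rho_j=|\zeta_{\ell_j}|^{1/\ell_j(p_0)},\qquad \lambda_j=\frac{d\ell_j}{\ell_j(p_0)},\qquad J_F=\{j:\ell_j|_F=0\}.$$
Over $F$ we have $\rho_j=e^{\lambda_j(r)}$ for $j\in J_F$, and $\rho_j=0$ otherwise.

Let $A_P\subset[0,\infty)^N$ be the image of $\rho$. It is the disjoint union of pieces $A_F\cong\mathbb R^m/L_F$. By the orbit–face correspondence for affine toric varieties [F, §§3.1, 4.1], the closure of $A_F$ is the union of the $A_{F'}$ with $F\subset\overline{F'}$. All such faces $F'$ lie in $P$, so $A_P$ is closed.

For $p\in F$ and $j\in J_F$ we have $\lambda_j(p_0-p)=1$. The substitution
$$r\longmapsto r+t\,(p_0-p)\tag{1}$$
therefore multiplies $\rho$ by $e^t$. So $A_P$ is a closed cone, in general not convex.

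Now let $f:\mathbf A=\mathbb R^a\times\mathbf T_P\to\mathbf S=\mathbb R^{a'}\times\mathbf T_Q$ be a coordinate projection with tropical part $\varphi$. This includes the identity and the map to a point. Put
$$K=\ker\varphi,\qquad\sigma_F=K\cap\operatorname{rec}F,\qquad\sigma=K\cap\operatorname{rec}P .$$

**Lemma 3.1.** *The space $|\mathbf A/\mathbf S|$ is the topological quotient of $\mathbb R^a\times A_P\times\Theta$ obtained by dividing by $\Theta_{\sigma_F}$ over each $A_F$. The map $\tau$ is proper, and its fibres over the stratum $F$ are copies of the torus $\Theta_{L_F}/\Theta_{\sigma_F}$.*

*Proof.* Let $x$ lie in the stratum $F$. A nonempty set $\mathbf A_x\cap f^{-1}(b)$ has tropical image $F\cap\varphi^{-1}(q)$ for some $q$. The closure of this image has recession cone $\sigma_F$. So $g\mathfrak t^cz^\alpha$ is bounded on it exactly when $\alpha\perp\sigma_F$.

Points near $x$ lie in faces of $\bar F$, so the same condition makes the function $f$-bounded near $x$. The phases of these functions determine $\theta$ exactly modulo $\Theta_{\sigma_F}$. This proves the description as a set.

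The map from $\mathbb R^a\times A_P\times\Theta$ is continuous, by the formulas for smooth monomials and phases. Its composite with $\tau$ is proper, because $A_P$ is closed and $\Theta$ is compact. Since $|\mathbf A/\mathbf S|$ is Hausdorff, the map is closed and hence a quotient map, and $\tau$ is proper. ∎

It follows that $|\mathbf B|$, $\mathbf B^{\log}$ and, for a family, $|\hat{\mathbf B}/\mathbf B_0|$ are locally compact and second countable. Each is connected when the corresponding smooth part is. If all polytopes of $\mathbf B$ are cones, then $|\mathbf B|=\lceil\mathbf B\rceil$.

### 3.2 The relative moment map

Define $A_Q$ using the base point $\varphi(p_0)$. Smooth monomials pull back to smooth monomials, so $f$ induces a continuous map $\varphi_A:A_P\to A_Q$. By (1), it is homogeneous of degree one. Put $\beta_j=\lambda_j|_K$ and define
$$\mu:A_P\to K^*,\qquad \mu(\rho)=\sum_j\rho_j\beta_j .$$

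**Lemma 3.2.** *Assume (N1) and (N2). Then*
$$(\varphi_A,\mu):A_P\longrightarrow A_Q\times\sigma^\vee$$
*is a homeomorphism, where $\sigma^\vee\subset K^*$ is the dual cone. Moreover,*
$$\sigma_F=\sigma\cap\mu(\rho)^\perp\qquad\text{for all }\rho\in A_F.\tag{2}$$

*Proof.* Fix a stratum $G$ of $Q$, a point $\rho'\in A_G$ and a point $q\in G$. By (N1) and (N2), the set $P_q=P\cap\varphi^{-1}(q)$ is a nonempty closed polyhedron with recession cone $\sigma$. Its relatively open faces are the sets $F_q=F\cap\varphi^{-1}(q)$, one for each stratum $F$ over $G$.

The inequalities active on $F_q$ are those indexed by $J_F$. Hence the inner normal cone of $P_q$ along $F_q$ is
$$C_F=\operatorname{cone}\{\beta_j:j\in J_F\}.$$
The relative interiors $C_F^\circ$ of these normal cones partition $\sigma^\vee$.

Since $\varphi(L_F)=L_G$, the fibre of $A_F\to A_G$ over $\rho'$ is an affine space under $V=K/(K\cap L_F)$. After choosing an origin in it, we have
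$$\mu(v)=\sum_{j\in J_F}c_je^{\beta_j(v)}\beta_j,\qquad c_j>0,$$
and these $\beta_j$ span $V^*$. The value $\mu(v)$ lies in $C_F^\circ$.

Conversely, any $\xi\in C_F^\circ$ can be written as $\sum_{j\in J_F}b_j\beta_j$ with all $b_j>0$. The function
$$v\longmapsto\sum_{j\in J_F}\big(c_je^{\beta_j(v)}-b_j\beta_j(v)\big)$$
is strictly convex and tends to $+\infty$ at infinity. Its unique critical point is the unique solution of $\mu(v)=\xi$. So $\mu$ maps $\varphi_A^{-1}(\rho')$ bijectively onto $\sigma^\vee$. Thus $\Phi=(\varphi_A,\mu)$ is a continuous bijection.

The map $\Phi$ is homogeneous of degree one and, being injective, vanishes only at $0$. The set of unit vectors in $A_P$ is compact, so $|\Phi(\rho)|\ge c|\rho|$ for some $c>0$. Hence $\Phi$ is proper, and therefore a homeomorphism.

Finally, an element $\xi\in C_F^\circ$ attains its minimum on $P_q$ exactly on $\overline{F_q}$. The recession cone of this minimizing set is $\sigma\cap\xi^\perp$, while the recession cone of $\overline{F_q}$ is $\sigma_F$. This proves (2). ∎

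Equation (2) says that the torus to be collapsed depends only on $\mu$, and not on the point of the base.

Recall the polar description of $U_\sigma=\operatorname{Spec}\mathbb C[\sigma^\vee\cap K_{\mathbb Z}^*]$ from [F, §§4.1–4.2] and [NO, §1]. It is the quotient of $\sigma^\vee\times\Theta_K$ obtained by dividing by $\Theta_{\sigma\cap\xi^\perp}$ over each $\xi$. Its orbits correspond to the relatively open faces of $\sigma^\vee$.

**Proposition 3.3.** *Under (N1) and (N2), there is a homeomorphism over $\mathbf S^{\log}$*
$$|\mathbf A/\mathbf S|\ \cong\ \mathbf S^{\log}\times\mathbb R^{a-a'}\times U_\sigma .$$

*Proof.* Split $\Theta=\Theta'\times\Theta_K$ using the coordinates. By Lemma 3.1, $\mathbf S^{\log}=\mathbb R^{a'}\times A_Q\times\Theta'$. Lemma 3.2 then gives
$$\mathbb R^a\times A_P\times\Theta\ \cong\ \mathbf S^{\log}\times\mathbb R^{a-a'}\times(\sigma^\vee\times\Theta_K).$$
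By (2), the equivalence relation of Lemma 3.1 becomes the one defining $U_\sigma$ on the last factor. Quotients commute with products with locally compact Hausdorff spaces, so the result follows. ∎

Taking $\mathbf S$ to be a point proves Theorem A(3).

Let $\mathbf B$ be tropically complete of dimension $n$. By (2), this local homeomorphism takes $Y_j$ to $\mathbb R^a$ times the union of the orbits of complex dimension $m-j$. So $Y_j$ is a topological manifold of dimension $n-2j$. The stratification of $|\mathbf B|$ by the $Y_j$ is locally the product of a Euclidean space with the orbit stratification of a toric variety. In particular it is locally cone-like, and each component of $|\mathbf B|$ is a stratified pseudomanifold with strata of even codimension.

## 4. The de Rham theorem

We state the comparison abstractly, because we shall use it twice.

**Lemma 4.1.** *Let $\tau:Y\to X$ be a proper surjection of second countable, locally compact Hausdorff spaces. Suppose we are given:*

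* *a sheaf $\Omega^*$ of commutative differential graded $\mathbb R$-algebras on $X$, where $\Omega^0$ is a sheaf of continuous functions admitting partitions of unity;*
* *a subsheaf of groups $\mathcal U\subset\tau_*C_Y(S^1)$ containing $e^{i\Omega^0}$;*
* *a homomorphism $\delta$ from $\mathcal U$ to closed $1$-forms, with $\delta(e^{if})=df$.*

*Suppose that for every $x$ there are $u_1,\dots,u_k\in\mathcal U_x$ such that:*

1. *they generate $\mathcal U_x$ modulo $e^{i\Omega^0_x}$;*
2. *they define a homeomorphism $\tau^{-1}(x)\to(S^1)^k$;*
3. *the map from the exterior algebra $\Lambda$ on the symbols $\delta u_j$ to $\Omega_x^*$ is a quasi-isomorphism.*

*Then $\Omega^*\simeq R\tau_*\mathbb R_Y$. The resulting isomorphisms on cohomology, with or without compact supports, respect products. The construction is natural in the data.*

*Proof.* Let $\mathcal L$ be the sheaf on $Y$ of pairs $(u,\phi)$, where $u$ is a section of $\tau^{-1}\mathcal U$ and $\phi$ is a continuous real function with $e^{i\phi}=u$. The map $f\mapsto(e^{if},f\circ\tau)$ embeds $\tau^{-1}\Omega^0$ in $\mathcal L$. Taking symmetric algebras over $\mathbb Z$, define
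$$\mathcal A^*=\tau^{-1}\Omega^*\otimes_{\operatorname{Sym}(\tau^{-1}\Omega^0)}\operatorname{Sym}\mathcal L,\qquad d(u,\phi)=\delta u .$$
This is a sheaf of differential graded algebras.

Let $y\in\tau^{-1}(x)$, and choose lifts $\phi_j\in\mathcal L_y$ of the $u_j$. By (1) and (2), the $u_j$ form a basis of $\mathcal U_x/e^{i\Omega_x^0}$. Hence
$$\mathcal L_y=\Omega^0_x\oplus\bigoplus_j\mathbb Z\phi_j,\qquad \mathcal A^*_y=\Omega^*_x[\phi_1,\dots,\phi_k],\qquad d\phi_j=\delta u_j .$$

Filter the inclusion $\Lambda[\phi]\to\Omega_x^*[\phi]$ by polynomial degree. By (3), it is a quasi-isomorphism on each graded piece. By induction and passage to the direct limit, it is a quasi-isomorphism. Now $\Lambda[\phi]$ is the polynomial de Rham complex of $\mathbb R^k$. Thus $\mathbb R_Y\to\mathcal A^*$ is a quasi-isomorphism, and we obtain
$$c:\ \Omega^*\longrightarrow R\tau_*\mathcal A^*\ \simeq\ R\tau_*\mathbb R_Y .$$

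By proper base change, the map that $c$ induces on cohomology stalks at $x$ is a map $\Lambda\to H^*(\tau^{-1}x)$. On the torus $\tau^{-1}(x)$, the branches $\phi_j$ and the forms $\delta u_j$ generate a subsheaf of $\mathcal A^*$. It is the complex of forms with locally polynomial coefficients. This complex resolves $\mathbb R$ and also embeds in the smooth de Rham complex of the torus.

Consequently $c$ sends $\delta u_{j_1}\cdots\delta u_{j_l}$ to $[d\phi_{j_1}\wedge\dots\wedge d\phi_{j_l}]$. These classes form a basis of the cohomology of the torus, so $c$ is an isomorphism.

Now apply $R\Gamma$ or $R\Gamma_c$, using that the sheaves $\Omega^j$ are fine and that $\tau$ is proper. Products and naturality are respected because $\tau^{-1}\Omega^*\to\mathcal A^*\leftarrow\mathbb R_Y$ are natural maps of sheaves of differential graded algebras. ∎

**Proof of Theorem A(1) and (2).** Take $Y=|\mathbf B|$ and $X=\lceil\mathbf B\rceil$. Let $\mathcal U$ be the sheaf of functions that are locally phases of exploded functions with bounded tropical part. Put
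$$\delta(\operatorname{ph}u)=\operatorname{Im}(u^{-1}du).$$
This depends only on the phase, since it is the derivative of its argument. For $u=g\mathfrak t^cz^\alpha$ it equals $d\arg g+\alpha\cdot d\theta$, which lies in $\Omega^1$ by boundedness.

In a chart centred at $x$, take $u_j=e^{i\alpha_j\cdot\theta}$, where the $\alpha_j$ form a basis of $\sigma_x^\perp\cap\mathbb Z^m$. Condition (1) holds because $g$ has a local logarithm. Condition (2) is Lemma 3.1, and condition (3) is the Poincaré lemma. So Lemma 4.1 applies. ∎

On an ordinary manifold $\mathcal A^*=\Omega^*$, and we recover the usual de Rham isomorphism.

## 5. Families

We use the following theorem.

**Siebenmann's theorem** [S, §2 and Corollary 6.14]. *Let $E\to S$ be a proper map of locally compact Hausdorff spaces. Suppose it is a topological submersion, meaning that every point of $E$ has an open neighbourhood homeomorphic over $S$ to a product $N\times V$ with $N\subset S$ open. Suppose every fibre is a CS set, meaning a metrizable space with a locally cone-like stratification by topological manifolds. Then $E\to S$ is a locally trivial fibre bundle.*

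**Proof of Theorem B(1).** Put $E=|\hat{\mathbf B}/\mathbf B_0|$. By Lemma 2.1 and Proposition 3.3, the map $E\to\mathbf B_0^{\log}$ is a topological submersion. It is proper, because both maps in $E\to\lceil\hat{\mathbf B}\rceil\to\lceil\mathbf B_0\rceil$ are proper and $\mathbf B_0^{\log}$ is Hausdorff.

Let $b\in\mathbf B_0$, and let $E_b$ be the fibre over its image. Functoriality gives a continuous map $|\mathbf B_b|\to E_b$. We check that it is bijective over each $x\in\lceil\hat{\mathbf B}\rceil$ above $\lceil b\rceil$.

In the coordinates of Lemma 2.1, write $b=(0,e^{r'+i\theta'}\mathfrak t^q)$ with $q\in Q^\circ$. The fibre $\mathbf B_b$ is locally $\mathbb R^{a-a'}\times\mathbf T_{P_q}$. Here $P_q$ is closed, has nonempty interior $P^\circ\cap\varphi^{-1}(q)$, and has recession cone $\sigma$. The points of $\mathbf B_b$ over $x$ are exactly those over the centre of this chart. By Lemma 3.1, the parts of $|\mathbf B_b|$ and of $E_b$ over $x$ are both
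$$\{\theta\in\Theta:\varphi(\theta)=\theta'\}/\Theta_\sigma ,$$
and our map is the identity on this set.

Since $|\mathbf B_b|$ is compact and $E_b$ is Hausdorff, the map is a homeomorphism. Every point of $\mathbf B_0^{\log}$ is the image of some $b$. By §3.2, all fibres are therefore CS sets, and Siebenmann's theorem applies. ∎

For part (2), we recall the definitions from [P1, §11]. A *long line* $\mathbf L$ is the positive real locus in a refinement of $\mathbf T$. A *long path* is a map $\gamma:\mathbf L\to\mathbf B_0$ that is constant near the ends. We may assume the refinement is nontrivial, since otherwise $\gamma$ is constant. Then $\lceil\mathbf L\rceil$ is a compact interval.

Locally $\mathbf L$ is either $\mathbb R$ or the slice $\{\operatorname{ph}w=1\}$ in a one-dimensional chart $\mathbf T_I$ with coordinate $w$. In the second case $\gamma$ is the restriction of a map $\hat\gamma:\mathbf T_I\to\mathbf B_0$. The interval $I$ is compact except at the two ends, where we take $\hat\gamma$ constant.

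The pullback $\mathbf W=\gamma^*\hat{\mathbf B}$ is correspondingly either an exploded manifold or the slice $\{\operatorname{ph}w=1\}$ in $\hat\gamma^*\hat{\mathbf B}$. On such a slice, $\Omega^*_{\mathbf W}$ consists of the local restrictions of forms in $\Omega^*(\hat\gamma^*\hat{\mathbf B})$. Parker defines $\Psi_\gamma$ by extending a closed form on the initial fibre to a closed form on $\mathbf W$, and then restricting it to the final fibre.

**Proof of Theorem B(2).** On $\mathbf L$, every phase is a continuous function on the smooth part. So $\mathbf L^{\log}=\lceil\mathbf L\rceil$, and $\gamma$ induces a path $\gamma^{\log}$.

Put $Z=|\mathbf W/\mathbf L|$. Over a slice, $Z$ is the restriction of the bundle
$$|\hat\gamma^*\hat{\mathbf B}/\mathbf T_I|\longrightarrow\mathbf T_I^{\log}=A_I\times S^1$$
to $A_I\times\{1\}$. Elsewhere part (1) applies directly. Thus $Z$ is a bundle over $\lceil\mathbf L\rceil$. The natural map $Z\to E$ covers $\gamma^{\log}$ and is a homeomorphism on each fibre, by part (1). So $Z$ is the pullback of $E$ along $\gamma^{\log}$.

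We apply Lemma 4.1 to $Z\to\lceil\mathbf W\rceil$, the complex $\Omega^*_{\mathbf W}$, and the phases of fibrewise bounded functions. Only the slices need checking.

Use Lemma 2.1 with $w=z_1$, so that the slice is $\{\theta_1=0\}$. The fibre of $Z$ over the centre is $\Theta_K/\Theta_\sigma$. Modulo exponentials, the phases are the characters of this torus. A basis $u_j$ of these characters satisfies conditions (1) and (2).

If $I$ is compact, then $\operatorname{rec}P=\sigma$. At an end the family is a product, and $\operatorname{rec}P=\operatorname{rec}I\times\sigma$. In both cases the restriction of $\Lambda_P$ to the slice is exactly the exterior algebra on the $\delta u_j$.

The homotopies in the Poincaré lemma fix $\theta_1$. So $h$ preserves the germs of forms that restrict to zero on the slice, and it descends to the stalk of $\Omega^*_{\mathbf W}$. This proves condition (3).

For each fibre $\mathbf B_b$ of $\mathbf W$, naturality now gives a commutative square
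$$\begin{array}{ccc}H^*(\Omega^*(\mathbf W))&\xrightarrow{\ \cong\ }&H^*(Z)\\ \downarrow&&\downarrow\\ H^*(\mathbf B_b)&\xrightarrow{\ \cong\ }&H^*(|\mathbf B_b|).\end{array}$$
The right-hand arrow is an isomorphism, because $Z$ is a bundle over an interval. Hence so is the left-hand arrow.

Let $\omega$ be a closed form on the initial fibre. There is a closed form $\hat\omega$ on $\mathbf W$ that restricts to $\omega-d\eta$ for some $\eta$. Near that end $\mathbf W$ is a product, so $\hat\omega+d(\chi\eta)$ extends $\omega$ for a suitable cutoff $\chi$. Closed extensions therefore exist. By the square, every closed extension restricts on the final fibre to a representative of the parallel transport of $[\omega]$. ∎

For oriented families, $\Psi_\gamma$ also preserves integration. This is [P1, Claim 11.5], whose proof does not use the hypothesis at infinity.

## 6. Duality

We now prove Theorem C. We may assume that $\mathbf B$ is connected. Put $Y=|\mathbf B|$.

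Let $y\in Y$, and put $\sigma=\sigma_{\tau y}$ and $d=\dim\sigma$. By Proposition 3.3, $y$ has a neighbourhood of the form
$$V=\mathbb R^{n-2d}\times V_\sigma,$$
compatibly with the strata. Here $V_\sigma$ is the $d$-dimensional affine toric variety of $\sigma$ in its own span. It is an open cone on a compact link. So $V$ is contractible, and its Borel–Moore homology is the local homology of $Y$ at $y$.

### 6.1 The fundamental class

Each $V$ meets $Y_0$ in a connected dense set, so the manifold $Y_0$ is connected. Its complement has dimension at most $n-2$, so $H^n_c(Y_0)\cong H^n_c(Y)$.

A closed line-free polytope has a vertex. Hence $\mathbf B$ contains an ordinary open $n$-ball $O$, and $|O|=O\subset Y_0$. By Stokes' theorem and Theorem A, integration is a linear functional on $H^n_c(Y_0)$. It is nonzero on a bump form in $O$.

So $Y_0$ is orientable and $H^n_c(Y)=\mathbb R$. Orient $Y_0$ compatibly with $O$. Testing on the bump form shows that integration is evaluation on the fundamental class $[Y]$.

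It follows that $D^k$ is the cap product
$$H^k(Y)\longrightarrow H^{BM}_{n-k}(Y)=H_c^{n-k}(Y)^*.$$
It is induced by the morphism $[Y]:\mathbb R_Y\to\omega_Y[-n]$, where $\omega_Y$ is the dualizing complex. Let $\mathcal C$ be the cone of this morphism. There is an exact sequence
$$\cdots\to H^{k-1}(Y;\mathcal C)\to H^k(\mathbf B)\xrightarrow{D^k}H_c^{n-k}(\mathbf B)^*\to H^k(Y;\mathcal C)\to\cdots\tag{3}$$

### 6.2 The local obstruction

The $j$-th cohomology stalk of $\omega_Y[-n]$ at $y$ is $H^{BM}_{2d-j}(V_\sigma)$. For $j=0$ it is generated by the fundamental class.

Let $v_1,\dots,v_\nu$ be the primitive generators of the extremal rays of $\sigma$, and let $\Delta_1,\dots,\Delta_\nu$ be the corresponding toric divisors. Let $M$ be the character lattice of the open torus, so that $H^{BM}_{2d-1}((\mathbb C^*)^d)=M_{\mathbb R}$. The Borel–Moore sequence of the toric boundary reads
$$0\to H^{BM}_{2d-1}(V_\sigma)\to M_{\mathbb R}\to\bigoplus_{i=1}^\nu\mathbb R[\Delta_i]\to H^{BM}_{2d-2}(V_\sigma).$$
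Up to sign, the middle map is $\alpha\mapsto\sum_i\langle\alpha,v_i\rangle[\Delta_i]$. It is injective, because the $v_i$ span. We conclude:

* **(a)** $\mathcal H^j(\mathcal C)=0$ for $j\le1$.
* **(b)** The classes $[\Delta_i]$ span a subspace of dimension $\nu-d$ in $H^{BM}_{2d-2}(V_\sigma)$.

If $\sigma$ is simplicial, then $V_\sigma$ is the quotient of $\mathbb C^d$ by a finite group of complex linear maps. It is then a rational homology manifold. Together with (b), this gives:

* **(c)** $\mathcal C_y=0$ if and only if $\sigma$ is simplicial.

### 6.3 Proof of Theorem C

**Part (1).** We use the following facts about an oriented $n$-dimensional stratified pseudomanifold whose strata have even codimension [GM, §§4–5]. Normalize its middle-perversity complex $IC$ to be $\mathbb R$ on the top stratum.

* There is a pairing $IC\otimes IC\to\omega_Y[-n]$ that extends multiplication on the top stratum and makes $IC$ Verdier self-dual up to this shift.
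* There is a natural map $\mathbb R_Y\to IC$. It is an isomorphism if $Y$ is a rational homology manifold.

By §3.2 and §6.1, these facts apply to $Y$. Verdier duality gives $IH^k\cong(IH^{n-k}_c)^*$.

The composite $\mathbb R_Y\otimes\mathbb R_Y\to IC\otimes IC\to\omega_Y[-n]$ is an element of $H_n^{BM}(Y)$. It agrees with $[Y]$ on $Y_0$, so it equals $[Y]$. Hence the pairing pulls back to integration.

If $\mathbf B$ is simplicial at infinity, then $Y$ is a rational homology manifold. If it is standard at infinity, then every $V_\sigma$ is $\mathbb C^d$, so $Y$ is a topological manifold.

**Part (2).** By (a), $H^j(Y;\mathcal C)=0$ for $j\le1$. Apply (3).

**Part (3).** The open set $Y'=Y_0\cup Y_1$ is an oriented topological manifold. In it, $Y_1$ is a closed, locally flat submanifold of codimension two.

We first show that $Y_1$ is co-orientable. At $y'\in Y_1$, choose an exploded function $u$ whose tropical part has slope $1$ on the primitive generator of the ray $\sigma_{\tau y'}$. Its phase is continuous on $Y_0$ near $y'$. In the local model it has winding number $\pm1$ on a small loop around $Y_1$.

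Any other choice of $u$ differs by a bounded function, whose phase extends across $Y_1$ and so has winding number zero. The same $u$ works at nearby points of $Y_1$. Requiring the winding number to be $+1$ therefore co-orients $Y_1$.

Each component $S$ of $Y_1$ is thus oriented and has a class
$$[S]\in H_{n-2}^{BM}(Y')\cong H^{BM}_{n-2}(Y).$$
The isomorphism holds because $\dim(Y\setminus Y')\le n-4$.

Now take $y$ over the given point $x$, with neighbourhood $V$ as above. Let $S_i$ be the component of $Y_1$ containing the $i$-th branch at $y$. Since $\mathbf B$ is embedded at infinity, $S_i$ contains no other branch. So $[S_i]$ restricts on $V$ to $\pm[\mathbb R^{n-2d}\times\Delta_i]$.

By (b), the restriction $H^{BM}_{n-2}(Y)\to H^{BM}_{n-2}(V)$ has rank at least $\nu-d$. It kills the image of $D^2$, because $H^2(V)=0$. Hence $\dim\operatorname{coker}D^2\ge\nu-d$.

**Part (4).** If $\mathbf B$ is simplicial at infinity, then $\mathcal C=0$ by (c). So $D$ is an isomorphism for every open subset.

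When $\mathbf B$ is embedded at infinity, the converse follows from part (3). Every chart is embedded at infinity, since its $Y_1$ has one component for each ray. So duality for all open subsets forces $\mathbf B$ to be simplicial at infinity.

Finally, suppose $n\le6$ and some $\sigma_x$ is not simplicial. A non-simplicial line-free cone has dimension at least $3$. Hence $n=6$, and $\mathcal C$ is a nonzero complex supported on the closed discrete set $Y_3$. Thus $H^*(Y;\mathcal C)\neq0$, and by (3), $D$ is not an isomorphism.

**Part (5).** Consider the projective quadric cone
$$X=\{[x_0:\dots:x_4]\in\mathbb{CP}^4: x_0x_1=x_2x_3\}.$$
It is a toric threefold whose fan contains the cone over a square. Let $\mathbf M$ be the refinement of $\mathbf T^3$ given by this fan. It is complete, oriented and line-free, and $|\mathbf M|=X$. By part (4), $D$ is not an isomorphism for $\mathbf M$.

Let $g$ be the involution exchanging $x_0$ and $x_1$. It restricts to a group automorphism of the open torus. So it preserves the fan and induces an orientation-preserving involution of $\mathbf M$. Put
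$$\mathbf B=(\mathbf M\times S^1)/\langle(g,-1)\rangle .$$
The action is free on the smooth part. So $\mathbf B$ is a complete, oriented, line-free exploded manifold of dimension $7$, and it is not simplicial at infinity.

The map $X\to\mathbb{CP}^3$ given by $[x_0+x_1:x_2:x_3:x_4]$ is well defined and surjective. Its fibres are the $g$-orbits, because $x_0+x_1$ and $x_0x_1$ determine the unordered pair $\{x_0,x_1\}$. Thus $X/g\cong\mathbb{CP}^3$.

The antipodal map acts trivially on $H^*(S^1)$. Theorem A therefore gives ring isomorphisms
$$H^*(\mathbf B)\cong H^*(X)^g\otimes H^*(S^1)\cong H^*(\mathbb{CP}^3\times S^1).$$
This is a Poincaré duality algebra of dimension $7$, and integration is nonzero on $H^7(\mathbf B)$ by §6.1. Hence $D$ is an isomorphism. ∎

## References

[BBFK] G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup, *Diviseurs invariants et homomorphisme de Poincaré de variétés toriques complexes*, Tôhoku Math. J. 48 (1996), 363–390.

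[F] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[GM] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983), 77–129.

[KaN] T. Kajiwara, C. Nakayama, *Higher direct images of local systems in log Betti cohomology*, J. Math. Sci. Univ. Tokyo 15 (2008), 291–323.

[KN] K. Kato, C. Nakayama, *Log Betti cohomology, log étale cohomology, and log de Rham cohomology of log schemes over ℂ*, Kodai Math. J. 22 (1999), 161–186.

[NO] C. Nakayama, A. Ogus, *Relative rounding in toric and logarithmic geometry*, Geom. Topol. 14 (2010), 2189–2241.

[P1] B. Parker, *De Rham theory of exploded manifolds*, Geom. Topol. 22 (2018), 1–54. Numbering follows the version of arXiv:1003.1977 that includes the appendix added after publication.

[P2] B. Parker, *Exploded manifolds*, Adv. Math. 229 (2012), 3256–3319; arXiv:0910.4201.

[P3] B. Parker, *Log geometry and exploded manifolds*, arXiv:1108.3713.

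[P4] B. Parker, *Holomorphic curves in exploded torus fibrations: compactness*, arXiv:0706.3917.

[S] L. C. Siebenmann, *Deformation of homeomorphisms on stratified sets*, Comment. Math. Helv. 47 (1972), 123–163.
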